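\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title[A periodic potential from a single measurement]{Stable determination of a periodic potential in a waveguide by a single boundary measurement}
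\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the stationary Schr\"odinger equation in an infinite three-dimensional cylinder. We build one smooth, non-negative, compactly supported Dirichlet datum whose Neumann response determines every bounded periodic potential for which the direct problem is well posed, with log-log stability. The response is needed only beyond an arbitrarily remote cross section. If the cross section is strictly convex, the datum can be supported in an arbitrarily small part of the boundary. As a consequence, a periodic conductivity with known boundary values is determined by one voltage-current pair.
\end{abstract}
\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be a bounded domain with $C^2$ boundary, containing the origin, and let $\Omega:=\R\times\omega$. We write $x=(x_1,x')$ for the points of $\Omega$, we put $\Gamma:=\R\times\pd\omega$, and $\nu$ is the outward unit normal to either $\Gamma$ or $\pd\omega$. For a real potential $V\in L^\infty(\Omega)$ such that
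\begin{equation}\label{per}
V(x_1+1,x')=V(x_1,x'),\quad x\in\Omega,
\end{equation}
we consider the boundary value problem
\begin{equation}\label{bvp}
\left\{\begin{array}{rcll}
(-\Delta+V)u&=&0&\mbox{in }\Omega,\\
u&=&f&\mbox{on }\Gamma.
\end{array}\right.
\end{equation}
The inverse problem of finding $V$ is usually posed with the Dirichlet-to-Neumann (DN) map $f\mapsto\pd_\nu u$, that is, with infinitely many experiments. In this paper only one experiment is performed. The datum $f$ is compactly supported and fixed once and for all, and $\pd_\nu u$ is recorded on
$$\Gamma_L:=(L,+\infty)\times\pd\omega,$$
where $L>0$ is as large as we please. In physical terms, one voltage pattern is applied on a small part of a crystalline rod, and the current is read far away from it.

To locate the support of $f$ we define, for a point $a\in\R^2$ outside the convex hull of $\overline\omega$, the face of $\pd\omega$ illuminated from $a$:
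$$\pd\omega_a^-:=\{y\in\pd\omega;\ (y-a)\cdot\nu(y)\le0\}.$$
Throughout the paper, $F'$ is an open subset of $\pd\omega$ containing $\pd\omega^-_{a_0}$ for some such point $a_0$. If $\omega$ is strictly convex, every non-empty open set $F'$ qualifies, as one sees by taking $a_0$ close to $F'$. For general $\omega$, any open neighborhood of $\{y\in\pd\omega;\ \xi\cdot\nu(y)\le0\}$, with $\xi\in\mathbb S^1$, qualifies, as one sees by taking $a_0$ far away.

\subsection{A short bibliography}
In bounded domains of dimension at least three, the DN map determines the potential by the theorem of Sylvester and Uhlmann \cite{SU}. The stability is logarithmic \cite{Al}, and this is optimal \cite{Ma}. Partial data were treated by Bukhgeim and Uhlmann \cite{BU} and by Kenig, Sj\"ostrand and Uhlmann \cite{KSU}, with log-log estimates in \cite{HW,CDR}. For recent progress with data on one boundary patch we refer to the preprints \cite{UW,OAI}.

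The work closest to ours is that of Choulli, Kian and Soccorsi \cite{CKS1}. They proved log-log stability for \eqref{per}--\eqref{bvp}, using all Dirichlet data on $\Gamma$ and Neumann data on slightly more than half of $\Gamma$. They restricted the support of the inputs in \cite{CKS2}. Non-periodic potentials in waveguides were studied by Kian \cite{Ki} and Soussi \cite{So}. All these results use an infinite-dimensional space of inputs.

For local elliptic equations, results with finitely many inputs concern special classes of coefficients, such as polygonal inclusions \cite{FI} or finite-dimensional families \cite{AS,SR}. A general coefficient can be recovered from one measurement for the fractional Schr\"odinger equation \cite{GRSU}, thanks to nonlocality. This is also possible for evolution equations, by packing a sequence of experiments into one time-dependent input. That idea, which we borrow, is found in Cheng and Yamamoto \cite{CY}, Helin, Lassas and Oksanen \cite{HLO}, and Kian, Li, Liu and Yamamoto \cite{KLLY}. We know of no earlier result in which one compactly supported Dirichlet datum for a local elliptic equation determines a coefficient that is an arbitrary function of all the variables in a cell.

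\subsection{Notations and admissible potentials}
Let $A_V$ be the self-adjoint operator $-\Delta+V$ in $L^2(\Omega)$, with domain $H^2(\Omega)\cap H_0^1(\Omega)$, see \cite[Section 2.2]{CKS1}. For $M>0$, the set $\cV(M)$ of admissible potentials consists of the real $V$ satisfying \eqref{per}, for which $A_V$ is invertible and
$$\norm V_{L^\infty(\Omega)}\le M,\qquad\norm{A_V^{-1}}\le M.$$
This covers potentials whose negative part stays below the first Dirichlet eigenvalue of $\omega$, and more generally those for which $0$ lies in a spectral gap.

A function on a boundary is called smooth if it is the restriction of a $C^\infty$ function. If $f$ is the restriction of $\tilde f\in C_0^\infty(\R^3)$, then \eqref{bvp} has the unique $H^2$ solution $u_V:=\tilde f-A_V^{-1}(-\Delta+V)\tilde f$.

We put $\check\Omega:=(0,1)\times\omega$, $\T:=\R/\Z$, $\cC:=\T\times\omega$ and $d(x'):=\operatorname{dist}(x',\pd\omega)$. The symbols $\nabla'$ and $\Delta'$ refer to the variable $x'$. An unlabelled norm of a function is its $L^2$ norm. The letters $C$ and $c$ denote positive constants that may change from line to line.

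\subsection{Statement of the main result}

\begin{theorem}\label{thm}
Let $\ell\in(0,1)$. There exists a smooth function $f\ge0$ on $\Gamma$, supported in $[-\ell,0]\times F'$ and depending only on $\omega$, $F'$ and $\ell$, with the following property. For all $M>0$ and $L>0$ there are $C>0$ and $\eps_*\in(0,e^{-e})$ such that, if $V_1,V_2\in\cV(M)$ and
$$\eps:=\norm{\pd_\nu u_{V_1}-\pd_\nu u_{V_2}}_{L^2(\Gamma_L)},$$
then $V_1=V_2$ when $\eps=0$, and
\begin{equation}\label{main}
\norm{V_1-V_2}_{H^{-1}(\check\Omega)}\le C\,(\ln|\ln\eps|)^{-1}\quad\mbox{when }0<\eps\le\eps_*.
\end{equation}
\end{theorem}

The norm and the modulus in \eqref{main} are those of \cite[Theorem 1.2]{CKS1}, with the operator norm of a DN map replaced by the norm of one function. The observation sets differ: we use the whole circumference $\pd\omega$, but only for $x_1>L$. The datum $f$ is specially designed, and we make no claim about an arbitrary one. Nor do we know whether the log-log modulus is optimal for a compactly supported datum.

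Theorem \ref{thm} has the following consequence for the Calder\'on problem.

\begin{corollary}\label{cor}
Let $\gamma_1,\gamma_2\in W^{2,\infty}(\Omega)$ satisfy \eqref{per}, be bounded from below by a positive constant, and have the same trace $\gamma_0$ on $\Gamma$. Let $v_j\in H^1(\Omega)$ solve $\operatorname{div}(\gamma_j\nabla v_j)=0$ with $v_j=\gamma_0^{-1/2}f$ on $\Gamma$. If $\gamma_1\pd_\nu v_1=\gamma_2\pd_\nu v_2$ on $\Gamma_L$ for some $L>0$, then $\gamma_1=\gamma_2$.
\end{corollary}

\begin{remark}
Without \eqref{per}, no datum has the property of Theorem \ref{thm}. Indeed, let $\varphi\not\equiv0$ be small in $C^2$ and supported in a ball where $u_V$ does not vanish. Then $u_V+\varphi$ has the same Cauchy data as $u_V$, and it solves \eqref{bvp} for the different potential $V+(\Delta\varphi-V\varphi)/(u_V+\varphi)$.
\end{remark}

\begin{remark}
The compactness of the support of $f$ is the main difficulty. Without it, one could prescribe the Floquet transform of $f$ independently on infinitely many intervals of quasi-momenta, and then recover the DN map by analyticity, in the spirit of \cite{CY}. For a datum supported in one cell, the Floquet transform is a fixed function multiplied by $e^{-i\theta x_1}$, and this freedom is lost.
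\end{remark}

\subsection{Outline}
In Section \ref{sec-fib} we continue the measurement to the complex quasi-momenta $\theta=\pi+i\tau$, where the potential is a small perturbation, as in Thomas's proof of absolute continuity \cite{Th,Ku}. At such a $\theta$ the datum is weighted by $e^{\tau x_1}$, so only the part of $f$ near the right end of its support matters.

We exploit this by making $f$ a sum of thin slices that accumulate at $x_1=0$, with the $j$-th slice dominant at a frequency $\tau_j$. Each slice sends into the cross section a wave that is reflected indefinitely. In Section \ref{sec-go} we show that an average over $\tau$ removes all the reflections, whatever the billiard dynamics in $\omega$. The datum is built in Section \ref{sec-f}.

In Section \ref{sec-proof} we obtain attenuated ray transforms of $V_1-V_2$, as is usual with a Carleman weight along the axis \cite{DKSU,KS}, and we invert them.

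\section{Fiber decomposition}\label{sec-fib}

\subsection{The Helmholtz equation in the cross section}
The first statement below is a stationary form of the hidden regularity of \cite{LLT}.

\begin{lemma}\label{helm}
Let $p\in\C$ and $\lambda:=|\re p|\ge1$. There is $C>0$, depending only on $\omega$, such that:
\begin{enumerate}[(i)]
\item If $w\in H^2(\omega)\cap H^1_0(\omega)$, then $\norm{\pd_\nu w}_{L^2(\pd\omega)}\le C\lambda^{-1/2}\norm{(-\Delta'+p^2)w}$.
\item If $u\in H^2(\omega)$ and $(-\Delta'+p^2)u=0$, then
$$\norm u\le C\lambda^{-1/2}\norm u_{L^2(\pd\omega)},\qquad\norm{d^{1/3}u}\le C\lambda^{-5/6}\norm u_{L^2(\pd\omega)}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\re p=\lambda$. Put $g:=(-\Delta'+p^2)w$ and $E^2:=\norm{\nabla'w}^2+|p|^2\norm w^2$. Since $\re\int g\,\overline{pw}=\lambda E^2$, we have $E\le\norm g/\lambda$. Let $\tilde\nu$ be a $C^1$ extension of $\nu$. Rellich's identity gives
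$$\norm{\pd_\nu w}^2_{L^2(\pd\omega)}\le2\re\int_\omega(p^2w-g)\,\tilde\nu\cdot\nabla'\overline w\,dx'+C\norm{\nabla'w}^2.$$
The contribution of $\re p^2$ is $\re(p^2)\int\tilde\nu\cdot\nabla'|w|^2$, which is $O(E^2)$ after an integration by parts. That of $\im p^2$ is $O(\lambda E^2)$, because $|\im p^2|\le2\lambda|p|$. The right hand side is thus at most $C(\lambda E^2+\norm gE)$, which proves (i).

Every $g\in L^2(\omega)$ has the form $(-\Delta'+p^2)w$ with $w$ as in (i), and $\int_\omega ug=-\int_{\pd\omega}u\,\pd_\nu w$. This gives the first estimate in (ii). Next, multiplying the equation for $u$ by $d^2\,\overline{pu}$, we find
$$\lambda\left(\norm{d\,\nabla'u}^2+|p|^2\norm{d\,u}^2\right)\le2|p|\,\norm u\,\norm{d\,\nabla'u},$$
whence $\norm{d\,u}\le2\norm u/\lambda$. We conclude with $\norm{d^{1/3}u}\le\norm{d\,u}^{1/3}\norm u^{2/3}$.
\end{proof}

\subsection{Analysis of the fibered problems}
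For $\theta\in\C$, let
$$H_V(\theta):=(-i\pd_{x_1}+\theta)^2-\Delta'+V$$
act in $L^2(\cC)$, with domain $H^2(\cC)\cap H_0^1(\cC)$. Its transpose is $H_V(-\theta)$. The Floquet transform
$$\cU_\theta u(x):=\sum_{k\in\Z}e^{-i\theta(x_1+k)}u(x_1+k,x')$$
decomposes $A_V$ into the direct integral of the $H_V(\theta)$, $\theta\in(-\pi,\pi)$, see \cite[Section XIII.16]{RS}. In particular $\norm{H_V(\theta)^{-1}}\le M$ for real $\theta$ and $V\in\cV(M)$.

When $H_V(\theta)$ is invertible and $F$ is smooth on $\pd\cC$, we denote by $P_V(\theta)F\in H^2(\cC)$ the solution of $\left((-i\pd_{x_1}+\theta)^2-\Delta'+V\right)u=0$ with boundary value $F$. We fix $V_1,V_2\in\cV(M)$, and put $W:=V_1-V_2$ and
\begin{equation}\label{defD}
D(\theta)F:=\pd_\nu\left(P_{V_1}(\theta)F-P_{V_2}(\theta)F\right)=-\pd_\nu H_{V_2}(\theta)^{-1}WP_{V_1}(\theta)F.
\end{equation}
By Green's formula,
\begin{equation}\label{green}
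\int_{\pd\cC}\psi\,D(\theta)F\,d\sigma=\int_\cC W\,\left(P_{V_1}(\theta)F\right)\left(P_{V_2}(-\theta)\psi\right)dx.
\end{equation}

From now on we write
$$\theta_\tau:=\pi+i\tau,\qquad\lambda_k:=(2k+1)\pi,\quad k\in\Z.$$
On functions of the form $e^{\pm2\pi ikx_1}w(x')$, the operator $H_0(\pm\theta_\tau)$ acts as $-\Delta'+(\lambda_k+i\tau)^2$.

\begin{lemma}\label{thomas}
Let $V\in\cV(M)$, $\tau\ge\tau_0:=1+M$ and $\theta=\pm\theta_\tau$. Then $H_V(\theta)$ is invertible, and
$$\norm{H_V(\theta)^{-1}}\le C\tau^{-1},\qquad\norm{(P_V(\theta)-P_0(\theta))F}\le C\tau^{-1}\norm{P_0(\theta)F}.$$
Moreover $P_V(\theta):L^2(\pd\cC)\to L^2(\cC)$ and $D(\theta_\tau):L^2(\pd\cC)\to L^2(\pd\cC)$ extend to operators of norm at most $C$, and \eqref{green} holds at $\theta_\tau$ for $F,\psi\in L^2(\pd\cC)$. Here $C$ depends only on $\omega$ and $M$.
\end{lemma}

\begin{proof}
Since $|\im(\lambda_k+i\tau)^2|\ge2\pi\tau$, we have $\norm{H_0(\theta)^{-1}}\le(2\pi\tau)^{-1}$. Lemma \ref{helm}, applied to each Fourier mode, bounds $\pd_\nu H_0(\theta)^{-1}$ and $P_0(\theta)$ in $L^2$. It remains to use \eqref{defD} and the identities $H_V^{-1}=H_0^{-1}(1+VH_0^{-1})^{-1}$ and $P_V=P_0-H_V^{-1}VP_0$.
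\end{proof}

\subsection{From the remote measurement to complex quasi-momenta}
Increasing $L$ if necessary, we assume that it is an integer. For $\delta\in(0,1/2)$ we put $\Gamma^\delta:=(\delta,1-\delta)\times\pd\omega$.

\begin{proposition}\label{remote}
Let $f$ be smooth and supported in $[-\ell,0]\times\pd\omega$. Define $\eps$ as in Theorem \ref{thm}, and assume $\eps\le1$. Then, for $\tau\ge\tau_0$ and $1/\tau\le\delta<1/2$,
$$\norm{D(\theta_\tau)\,\cU_{\theta_\tau}f}_{L^2(\Gamma^\delta)}\le Ce^{-\delta\tau}+\eps^ce^{C\tau^{24}},$$
where $C$ and $c$ depend only on $\omega$, $f$, $M$ and $L$.
\end{proposition}

\begin{proof}
\emph{Step 1: Fourier expansion.} Consider the function
\begin{equation}\label{Phi}
\Phi(\theta):=e^{i\theta x_1}D(\theta)\,\cU_\theta f=e^{i\theta x_1}\sum_{j=1}^2(-1)^j\pd_\nu H_{V_j}(\theta)^{-1}\,\cU_\theta(-\Delta+V_j)\tilde f,
\end{equation}
with values in $L^2((0,1)\times\pd\omega)$. Let $N_k$ be the restriction of $\pd_\nu(u_{V_1}-u_{V_2})(\cdot+k,\cdot)$ to $(0,1)\times\pd\omega$. For real $\theta$ we have $\Phi(\theta)=\sum_kN_ke^{-ik\theta}$.

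By a Neumann series, $\Phi$ is holomorphic and bounded by $C$ in a strip $|\im\theta|\le c$. Hence
\begin{equation}\label{decay}
\norm{N_k}\le Ce^{-c|k|},\quad k\in\Z.
\end{equation}
We write $\Phi=\Phi_-+\Phi_0+\Phi_+$, where
$$\Phi_-:=\sum_{k<0}N_ke^{-ik\theta},\qquad\Phi_0:=\sum_{0\le k<L}N_ke^{-ik\theta}.$$
These two functions are holomorphic near the closed upper half-plane, and there $\norm{\Phi_-(\theta)}\le Ce^{-\im\theta}$ and $\norm{\Phi_0(\theta)}\le Ce^{L\im\theta}$. Since $\norm{N_k}\le\eps$ for $k\ge L$, \eqref{decay} gives
\begin{equation}\label{real}
\norm{\Phi_+(\theta)}\le C\eps^{1/2},\quad\theta\in\R.
\end{equation}

\emph{Step 2: continuation past the poles.} Fix $\tau\ge\tau_0$ and put
$$K_j(\theta):=\left(H_{V_j}(\theta)-H_{V_j}(\theta_\tau)\right)H_{V_j}(\theta_\tau)^{-1}.$$
By Lemma \ref{thomas} and elliptic regularity, $H_{V_j}(\theta_\tau)^{-1}:L^2\to H^2$ has norm at most $C\tau$. Therefore $K_j(\theta):L^2\to H^1$ has norm at most $C\tau^3$ for $|\theta-\pi|\le2\tau$. The singular values of the embedding $H^1(\cC)\subset L^2(\cC)$ are $O(i^{-1/3})$, $i\ge1$. So $K_j(\theta)^4$ is trace class, with trace norm at most $C\tau^{12}$.

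The entire function $E_j(\theta):=\det(1-K_j(\theta)^4)$ satisfies $E_j(\theta_\tau)=1$, and wherever $E_j\ne0$ we have
$$H_{V_j}(\theta)^{-1}=H_{V_j}(\theta_\tau)^{-1}(1-K_j+K_j^2-K_j^3)(1-K_j^4)^{-1}.$$
For a trace class operator $T$ with $1+T$ invertible, both $|\det(1+T)|$ and $\norm{\det(1+T)(1+T)^{-1}}$ are at most $e^{\norm T_1}$, see \cite[Chapter V, Theorem 5.1]{GK}. It follows from \eqref{Phi} that $E_1E_2\Phi_+$ extends holomorphically to a neighborhood of the half-disc $\{|\theta-\pi|\le2\tau,\ \im\theta\ge0\}$, and is bounded on this half-disc by $e^{C\tau^{12}}$.

On the diameter it is bounded by $\eps^{1/2}e^{C\tau^{12}}$, by \eqref{real}. The harmonic measure of the diameter at $\theta_\tau$ is an absolute constant, so the two-constants theorem yields
\begin{equation}\label{plus}
\norm{\Phi_+(\theta_\tau)}\le\eps^ce^{C\tau^{12}},\quad\tau\ge\tau_0.
\end{equation}

\emph{Step 3: the unobserved cells.} Let $\sigma\ge\tau_0$. As $f$ is supported in $\{x_1\le0\}$, Lemma \ref{thomas} gives $\norm{e^{\sigma x_1}\Phi(\theta_\sigma)}\le C\norm{e^{\sigma x_1}f}\le C$. With \eqref{plus} and the bound on $\Phi_-$, we get
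$$\norm{\Phi_0(\theta_\sigma)}_{L^2(\Gamma^\delta)}\le Ce^{-\delta\sigma}+\eps^ce^{C\sigma^{12}}.$$
Now $\Phi_0(\theta_\sigma)$ is a polynomial of degree less than $L$ in $e^\sigma$. We interpolate it at the points $\sigma=2\tau/\delta+l$, $0\le l<L$. By scaling, the Lagrange polynomials are bounded at $e^\tau$ by a constant depending only on $L$. Since $2\tau/\delta\le2\tau^2$, this gives
$$\norm{\Phi_0(\theta_\tau)}_{L^2(\Gamma^\delta)}\le Ce^{-2\tau}+\eps^ce^{C\tau^{24}}.$$
Finally $|D(\theta_\tau)\,\cU_{\theta_\tau}f|\le e^{(1-\delta)\tau}|\Phi(\theta_\tau)|$ on $\Gamma^\delta$. The claim follows by adding the bounds for $\Phi_-$, $\Phi_0$ and $\Phi_+$.
\end{proof}

\section{Averaged geometric optics solutions}\label{sec-go}

No potential appears in this section or in the next one. The constants there depend only on $\omega$, $F'$ and $\ell$.

Let $\cH:=L^2(\cC,d^{2/3}dx)$. As $d^{-2/3}$ is integrable, $\cH$ is continuously embedded in $L^1(\cC)$. For $\tau\in\R$ and $g$ smooth on $\pd\omega$ we put
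$$S_\tau g:=\sum_{k\in\Z}e^{2\pi ikx_1}u_k(x'),\qquad\left(-\Delta'+(\lambda_k+i\tau)^2\right)u_k=0,\quad u_k|_{\pd\omega}=g.$$
This is the free solution at $\theta_\tau$ generated by the profile $g$ placed on the circle $\{x_1=0\}$. By Lemma \ref{helm},
\begin{equation}\label{Sbound}
\norm{S_\tau g}_\cH\le C\norm g_{L^2(\pd\omega)},\quad\tau\in\R.
\end{equation}

Fix a closed disc $\cA$ centered at $a_0$, disjoint from the convex hull of $\overline\omega$, and so small that the faces $\pd\omega_a^-$, $a\in\cA$, lie in a fixed compact subset of $F'$. For $a\in\cA$, let $(r,\vartheta)$ be the polar coordinates of $x'$ with center $a$, and let $\mathbf e:=\nabla'r$. They are smooth in $(a,x')$ near $\cA\times\overline\omega$. For $x'\in\omega$, consider the ray from $a$ through $x'$, and the connected component containing $x'$ of its intersection with $\omega$. We denote by $r_-(x')<r_+(x')$ the values of $r$ at the two ends of this chord.

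Let $h\in(0,1/4)$. By mollification we get a smooth field $\nu_h$ with $|\nu_h-\nu|\le h/2$ on $\pd\omega$, whose derivatives of order $l$ are $O(h^{-l})$. Fix $\zeta\in C^\infty(\R;[0,1])$, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,+\infty)$. For $\iota\in\{0,1\}$ we put
\begin{equation}\label{eta}
\eta:=\zeta(-\mathbf e\cdot\nu_h/h)\,r^{-1/2}e^{(2\iota-1)\pi r}.
\end{equation}
On $\pd\omega$ the function $\eta$ is non-negative and supported in $\pd\omega_a^-$, and the cut-off factor equals $1$ where $\mathbf e\cdot\nu<-2h$. Finally, for $\kappa\in\R$, we define
\begin{equation}\label{defU}
U_{a,\kappa,\iota}:=\sum_{k\ge0}e^{2\pi ikx_1}Y_k^\flat,\qquad Y_k^\flat:=r^{-1/2}e^{i\kappa\vartheta}e^{(2\iota-1)\pi r_-}e^{-\lambda_k(r-r_-)},
\end{equation}
and we set $Y_k^\flat:=0$ for $k<0$. This is the wave that travels straight from the illuminated face, with no reflection.

\begin{proposition}\label{mean}
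Let $a\in\cA$, $0\le\kappa\le1/h$, $\iota\in\{0,1\}$ and $T\in\R$. Put $q:=h^{-6}$, and let $\mathbb P_T$ be the probability measure $\pi^{-1}q\,(q^2+(\tau-T)^2)^{-1}d\tau$. Then
$$\Big\|\int_\R e^{i\tau r}S_\tau\big(\eta\,e^{i(\kappa\vartheta-\tau r)}\big)\,d\mathbb P_T(\tau)-U_{a,\kappa,\iota}\Big\|_{L^1(\cC)}\le Ch^{1/3}.$$
\end{proposition}

\begin{proof}
\emph{Step 1: cut-off functions.} Call an angle bad if the corresponding ray meets $\pd\omega$ at a point where $|\mathbf e\cdot\nu|\le2h$, and good otherwise. Cut $\pd\omega$ into $O(1/h)$ arcs of length at most $h$. On an arc containing such a point we have $|\mathbf e\cdot\nu|\le Ch$. The tangential derivative of $\vartheta$ is $\pm\mathbf e\cdot\nu/r$, so $\vartheta$ varies by $O(h^2)$ on this arc. Hence the bad angles are covered by $O(1/h)$ intervals of length $O(h^2)$.

There is therefore a Lipschitz function $\beta(\vartheta)\in[0,1]$, with $|\beta'|\le h^{-2}$, which vanishes near the bad angles and equals $1$ off a set of measure $O(h)$. On good rays, the implicit function theorem shows that $r_\pm$ are locally $C^1$ functions of $\vartheta$, with $|\nabla'r_\pm|\le C/h$. We put
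$$\chi_\pm:=\beta(\vartheta)\min\left(1,|r_\pm-r|/h\right).$$
These functions are Lipschitz, $|\nabla'\chi_\pm|\le Ch^{-2}$, and $\pm\pd_r\chi_\pm\le0$. Both equal $1$ outside a subset $\omega_h\subset\omega$ of area $O(h)$. On $\pd\omega$, the function $\chi_+$ vanishes except at entry points of good rays, and $\chi_-$ vanishes except at their exit points.

\emph{Step 2: the average as a value at a complex frequency.} Fix $k\ge0$ and write $\lambda=\lambda_k$. For $\re s>-\lambda$ put $Y(s):=e^{sr}u$, where $(-\Delta'+(\lambda+s)^2)u=0$ in $\omega$ and $u=\eta\,e^{i\kappa\vartheta-sr}$ on $\pd\omega$. Then $Y$ is holomorphic with values in $H^2(\omega)$. Moreover $Y(i\tau)$ is the $k$-th Fourier coefficient of the integrand in the statement. With $\cT:=\pd_r+1/(2r)$, we have
\begin{equation}\label{conj}
\mathcal L_sY:=(-\Delta'+\lambda^2)Y+2s(\cT+\lambda)Y=0,\qquad Y|_{\pd\omega}=\eta\,e^{i\kappa\vartheta}.
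\end{equation}

The operator $\cT$ is skew-symmetric on $H_0^1(\omega)$. So for $\re s\ge0$ and $w\in H^2\cap H_0^1(\omega)$ we have $\re\int(\mathcal L_sw)\,\overline{sw}\ge2|s|^2\lambda\norm w^2$. Applying this to $w=Y-\eta\,e^{i\kappa\vartheta}$, we see that $\norm{Y(s)}$ is bounded in the half-plane $\re s\ge0$. By Poisson's formula,
$$\widetilde Y_k:=\int_\R Y(i\tau)\,d\mathbb P_T(\tau)=Y(q+iT).$$

For $k<0$, the change $(s,\cT,\lambda)\mapsto(-s,-\cT,-\lambda)$ leaves \eqref{conj} invariant, and the same argument gives $\widetilde Y_k=Y(-q+iT)$.

Put $Z_k:=\widetilde Y_k-Y_k^\flat$. We apply Lemma \ref{helm} under the integral sign, and we note that $|Y_k^\flat|\le Ce^{-|\lambda_k|d}$ because $r-r_-\ge d$. This gives
\begin{equation}\label{Zrough}
\norm{Z_k}\le C|\lambda_k|^{-1/2},\qquad\norm{d^{1/3}Z_k}\le C|\lambda_k|^{-5/6},\qquad k\in\Z.
\end{equation}

\emph{Step 3: an energy estimate.} Let $0<\lambda_k\le1/h$ and $s=q+iT$. We abbreviate $\lambda_k,\widetilde Y_k,Y_k^\flat,Z_k,\chi_+$ to $\lambda,Y,Y^\flat,Z,\chi$. On good rays we have $(\cT+\lambda)Y^\flat=0$ and $|\nabla'Y^\flat|\le Ch^{-2}$, and $Z$ vanishes at the entry points. Thus $\chi Z\in H_0^1(\omega)$, and on the support of $\chi$,
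$$(2s)^{-1}(-\Delta'+\lambda^2)Y+(\cT+\lambda)Z=0.$$
We multiply by $\chi^2\overline Z$, integrate, and take real parts. The transport term gives
$$\lambda\norm{\chi Z}^2-\frac12\int_\omega\pd_r(\chi^2)|Z|^2dx'\ge\lambda\norm{\chi Z}^2.$$
Put $\mathcal E^2:=\norm{\chi\nabla'Y}^2+\lambda^2\norm{\chi Y}^2$ and
$$\mathcal B:=2\norm{Z\nabla'\chi}+\norm{\chi\nabla'Y^\flat}+\lambda\norm{\chi Y^\flat}\le Ch^{-2}.$$
After an integration by parts, the other term is at least
$$\frac q{2|s|^2}\,\mathcal E^2-\frac1{2|s|}\,\mathcal E\mathcal B\ge-\frac{\mathcal B^2}{8q}.$$
Hence $\lambda\norm{\chi Z}^2\le Ch^{-4}/q=Ch^2$.

For $-1/h\le\lambda_k<0$ we argue in the same way with $(-s,-\cT,-\lambda)$ and $\chi_-$. Here $Y^\flat=0$, and $Z$ vanishes at the exit points because $\eta$ does. In both cases,
\begin{equation}\label{Zfine}
\norm{Z_k}^2_{L^2(\omega\setminus\omega_h)}\le Ch^2|\lambda_k|^{-1},\qquad|\lambda_k|\le1/h.
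\end{equation}

\emph{Step 4: summation.} We must bound $\sum_ke^{2\pi ikx_1}Z_k$ in $L^1(\cC)$. By \eqref{Zrough}, the modes with $|\lambda_k|>1/h$ contribute $O(h^{1/3})$ in $\cH$. The other modes contribute $O(h|\ln h|^{1/2})$ on $\T\times(\omega\setminus\omega_h)$, by \eqref{Zfine}. On $\T\times\omega_h$ they contribute $O(h^{1/2}|\ln h|^{1/2})$, by \eqref{Zrough} and the Cauchy--Schwarz inequality.
\end{proof}

\section{Construction of the Dirichlet datum}\label{sec-f}

\subsection{Choice of the profiles}
Let $n_0\ge1/\ell$ be a sufficiently large power of $2$. For each power of two $n\ge n_0$, put $h:=n^{-1/10}$. Choose a set $\mathcal N_n\subset\cA\times[0,1/h]$ of $O(h^{-4})$ points, such that every point of $\cA\times[0,1/h]$ is within distance $h$ of $\mathcal N_n$. Split the integers of $[n,2n)$ into groups $J_{a,\kappa,\iota}$, indexed by $\mathcal N_n\times\{0,1\}$, each with at least $cn^{3/5}$ elements.

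To an index $j\in J_{a,\kappa,\iota}$ and two real numbers $\tau_j,b_j$ we attach
$$g_j:=\eta\,\big(1+\cos(\tau_jr-\kappa\vartheta+b_j)\big),\qquad X_j:=2e^{ib_j}e^{i\tau_jr}S_{\tau_j}g_j,$$
where $\eta$ is defined by \eqref{eta} with these values of $a$, $\iota$ and $h$. The functions $g_j$ are non-negative and uniformly bounded.

\begin{lemma}\label{sample}
One can choose $\tau_j\in[j^4-j^2,j^4+j^2]$ and $b_j\in[0,2\pi)$, for $j\ge n_0$, so that every group $J=J_{a,\kappa,\iota}\subset[n,2n)$ satisfies
$$\Big\|\frac1{|J|}\sum_{j\in J}X_j-U_{a,\kappa,\iota}\Big\|_{L^1(\cC)}\le Cn^{-1/30}.$$
\end{lemma}

\begin{proof}
We use Maurey's sampling argument \cite{Pi}, separately in each group. Take all the variables independent, with $b_j$ uniform, and with $\tau_j$ distributed according to $\mathbb P_{j^4}$ conditioned on $|\tau_j-j^4|\le j^2$. By \eqref{Sbound}, $\norm{X_j}_\cH\le C$.

The mean of $2e^{ib_j}g_j$ with respect to $b_j$ is $\eta\,e^{i(\kappa\vartheta-\tau_jr)}$. The conditioning removes a mass $O(q/j^2)=O(h)$. Hence $\norm{\mathbb EX_j-U_{a,\kappa,\iota}}_{L^1(\cC)}\le Ch^{1/3}$, by Proposition \ref{mean}. By independence,
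$$\mathbb E\,\Big\|\frac1{|J|}\sum_{j\in J}(X_j-\mathbb EX_j)\Big\|_\cH^2\le\frac C{|J|}\le Cn^{-3/5}.$$
Any realization for which this squared norm does not exceed its expectation is suitable.
\end{proof}

We fix such a choice. Notice that $j^3\le\tau_{j+1}-\tau_j\le Cj^3$.

\subsection{Assembling the slices}
For $j\ge n_0$ put
$$I_j:=\Big[-\frac1{3j},-\frac1{3j+1}\Big],\qquad s_j:=-\frac1{3j+2}.$$
The point $s_j$ lies between $I_j$ and $I_{j+1}$, at distance at least $cj^{-2}$ from both. Let $\varphi_j\ge0$ be a fixed smooth bump, rescaled so as to be supported in $I_j$ and to have integral $1$. Then $\norm{\varphi_j}\le Cj$. We define weights by
$$\mu_{n_0}:=1,\qquad\mu_{j+1}:=\mu_j\exp\big((\tau_{j+1}-\tau_j)s_j\big),$$
so that $\mu_j\ge e^{-Cj^3}$. The datum of Theorem \ref{thm} is
\begin{equation}\label{deff}
f(x):=\sum_{j\ge n_0}\mu_je^{-\tau_jx_1}\varphi_j(x_1)g_j(x').
\end{equation}
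Let $F_j$ be the $1$-periodization of $e^{-i\pi x_1}\varphi_j(x_1)g_j(x')$.

\begin{lemma}\label{slices}
The function $f$ is smooth, non-negative and supported in $[-\ell,0]\times F'$. Moreover, for $j\ge n_0$,
\begin{equation}\label{dom}
\norm{\mu_j^{-1}\cU_{\theta_{\tau_j}}f-F_j}_{L^2(\pd\cC)}\le Ce^{-cj},
\end{equation}
\begin{equation}\label{point}
\norm{P_0(\theta_{\tau_j})F_j}\le C(\ln j)^{1/2},\qquad\norm{P_0(\theta_{\tau_j})F_j-S_{\tau_j}g_j}_\cH\le Cj^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $i\ne j$ and $x_1\in I_i$. By the definition of the weights,
\begin{equation}\label{newton}
\ln\Big(\frac{\mu_i}{\mu_j}e^{(\tau_j-\tau_i)x_1}\Big)=-\sum_{l=\min(i,j)}^{\max(i,j)-1}(\tau_{l+1}-\tau_l)\,|x_1-s_l|\le-c\max(i,j),
\end{equation}
where the inequality comes from the last term of the sum.

Taking $j=n_0$ in \eqref{newton}, we get $\mu_ie^{-\tau_ix_1}\le Ce^{-ci}$ on $I_i$. The number $\tau_i$, and the derivatives of any fixed order of $\varphi_i$ and $g_i$, grow at most polynomially in $i$, in a fixed neighborhood of $\overline\Omega$. So \eqref{deff} converges in $C^\infty$ there. The sign and the support of $f$ are clear.

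The $j$-th term of \eqref{deff} contributes exactly $F_j$ to $\mu_j^{-1}\cU_{\theta_{\tau_j}}f$. By \eqref{newton}, the other terms contribute at most $C\sum_ii\,e^{-c\max(i,j)}$ in norm. This proves \eqref{dom}.

The $k$-th Fourier coefficient of $F_j$ is $\varphi_{j,k}\,g_j$, where $\varphi_{j,k}:=\int\varphi_je^{-i\lambda_kx_1}dx_1$. We have
$$|\varphi_{j,k}|\le1,\qquad\sum_k|\varphi_{j,k}|^2\le Cj^2,\qquad|\varphi_{j,k}-1|\le\min(2,|\lambda_k|/j).$$
By Lemma \ref{helm}, the squares of the two norms in \eqref{point} are bounded respectively by $C\sum_k|\varphi_{j,k}|^2|\lambda_k|^{-1}\le C\ln j$ and by $C\sum_k|\varphi_{j,k}-1|^2|\lambda_k|^{-5/3}\le Cj^{-2/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec-proof}

In this section $f$ is given by \eqref{deff}, we assume $\eps\le1$, and the constants may also depend on $M$ and $L$.

\subsection{Preliminary estimate}
For $m\in\Z$, $a\in\cA$ and $\kappa\in\R$, we put
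$$W_m(x'):=\int_0^1W(x_1,x')e^{-2\pi imx_1}dx_1,\qquad G_m(a,\kappa):=\int_\omega W_m\,e^{2\pi mr+i\kappa\vartheta}\,\frac{dx'}r.$$

\begin{lemma}\label{prelim}
For every sufficiently large power of two $n$ and every $\rho\in[1,n^{1/10}]$, the estimate
$$|G_m(a,\kappa)|\le Ce^{C\rho}\left(n^{-1/30}+\eps^ce^{Cn^{96}}\right)$$
holds for all $|m|\le\rho$, $a\in\cA$ and $\kappa\in[0,\rho]$.
\end{lemma}

\begin{proof}
Let $(a,\kappa)\in\mathcal N_n$ and $j\in J_{a,\kappa,\iota}$. Write $\tau=\tau_j$, $\theta=\theta_\tau$ and $\delta=j^{-1/2}$. For $|m|\le\rho+1$ we put
$$B_m:=r^{-1/2}e^{\lambda_mr-2\pi imx_1},\qquad v:=e^{i\tau r}B_m,$$
so that $|B_m|\le Ce^{C\rho}$. A direct computation gives
$$\left((-i\pd_{x_1}-\theta)^2-\Delta'+V_2\right)v=\Big(V_2-\frac1{4r^2}\Big)v.$$
Let $\psi$ be equal to $v$ on $\Gamma^\delta$ and to $0$ on the rest of $\pd\cC$. By Lemma \ref{thomas},
\begin{equation}\label{vapp}
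\norm{P_{V_2}(-\theta)\psi-v}\le Ce^{C\rho}(\tau^{-1}+\delta^{1/2}).
\end{equation}

By \eqref{dom}, Lemma \ref{thomas} and Proposition \ref{remote},
$$\norm{D(\theta)F_j}_{L^2(\Gamma^\delta)}\le Ce^{-cj}+\mu_j^{-1}\left(Ce^{-\delta\tau}+\eps^ce^{C\tau^{24}}\right)\le Ce^{-cj}+\eps^ce^{Cn^{96}}.$$
Here we used $\mu_j^{-1}\le e^{Cj^3}$ and $\delta\tau\ge j^{7/2}/2$. This bounds the left hand side of \eqref{green} with $F=F_j$.

In the right hand side of \eqref{green}, we replace $P_{V_2}(-\theta)\psi$ by $v$, then $P_{V_1}(\theta)F_j$ by $P_0(\theta)F_j$, and then $P_0(\theta)F_j$ by $S_\tau g_j$. By \eqref{vapp}, Lemma \ref{thomas} and \eqref{point}, the total error is at most $Ce^{C\rho}j^{-1/4}(\ln j)^{1/2}$. Since $2e^{ib_j}v\,S_\tau g_j=X_jB_m$, we obtain
$$\Big|\int_\cC WX_jB_m\,dx\Big|\le Ce^{C\rho}\left(n^{-1/5}+\eps^ce^{Cn^{96}}\right).$$
Averaging over $j\in J_{a,\kappa,\iota}$ and using Lemma \ref{sample}, we get
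\begin{equation}\label{UB}
\Big|\int_\cC W\,U_{a,\kappa,\iota}\,B_m\,dx\Big|\le Ce^{C\rho}\left(n^{-1/30}+\eps^ce^{Cn^{96}}\right).
\end{equation}

We now eliminate the unwanted modes of $U_{a,\kappa,\iota}$. By \eqref{defU},
$$U_{a,\kappa,\iota}\,B_{m-\iota}=r^{-1}e^{i\kappa\vartheta}\sum_{k\ge\iota}e^{2\pi kr_-}\,e^{2\pi(m-k)(r-ix_1)}.$$
The difference of these two series reduces to the term $k=0$:
$$U_{a,\kappa,0}B_m-U_{a,\kappa,1}B_{m-1}=r^{-1}e^{i\kappa\vartheta}e^{2\pi m(r-ix_1)}.$$
Together with \eqref{UB}, this gives the stated bound at all points of $\mathcal N_n$. The gradient of $G_m$ is $O(e^{C\rho})$ on $\cA\times[0,\rho+1]$, so passing to an arbitrary point of $\cA\times[0,\rho]$ costs $O(e^{C\rho}n^{-1/10})$.
\end{proof}

\subsection{Two technical results}
The first result is the classical propagation of smallness. It follows from the two-constants theorem, applied to one variable at a time near a point of $E$, and then from Hadamard's three circles theorem along a chain of balls.

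\begin{lemma}\label{small}
Let $O\subset\C^N$ be open and connected, let $E\subset O$ be a non-empty open subset of $\R^N$, and let $K\subset O$ be compact. There is $\upsilon\in(0,1)$ such that every bounded holomorphic function $\Psi$ on $O$ satisfies
$$\sup_K|\Psi|\le\big(\sup_O|\Psi|\big)^{1-\upsilon}\big(\sup_E|\Psi|\big)^\upsilon.$$
\end{lemma}

The second result inverts the transform $G_m$. We write $\widehat{W_m}(\xi):=\int_\omega W_me^{-i\xi\cdot x'}dx'$.

\begin{lemma}\label{invert}
There are $C>0$ and $\upsilon\in(0,1)$ such that, for $\rho\ge1$, $|m|\le\rho$ and $|\xi|\le\rho$,
$$|\widehat{W_m}(\xi)|\le Ce^{C\rho}\Big(\sup_{\cA\times[0,\rho]}|G_m|\Big)^\upsilon.$$
\end{lemma}

\begin{proof}
We say that a quantity is \emph{small} if it obeys the bound of the statement, for some $C$ and $\upsilon$ independent of $\rho$, $m$ and $W$.

We first move the point $a$ to infinity. Identify $x'$ with $z\in\C$, and write $a=-e^{i\alpha}/\sigma$, with $a_0$ corresponding to $(\sigma_0,\alpha_0)$. Since $0\in\omega$, the half-line $\{ta_0;\ t\ge1\}$ misses $\overline\omega$. Hence $1+\sigma e^{-i\alpha_0}z\notin(-\infty,0]$ for $\sigma\in[0,\sigma_0]$ and $z\in\overline\omega$. Put
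$$\Lambda:=\log(1+\sigma e^{-i\alpha}z),\qquad R:=\frac{e^{\re\Lambda}-1}\sigma,\qquad\Theta:=\frac{\im\Lambda}\sigma.$$
Then $r=R+1/\sigma$ and, up to a multiple of $2\pi$, $\vartheta=\alpha+\sigma\Theta$. The functions $\re\Lambda$, $R$ and $\Theta$ of the real variables $(\sigma,\alpha)$ extend holomorphically to a connected neighborhood of $[0,\sigma_0]\times\{\alpha_0\}$ in $\C^2$, with bounds uniform in $z\in\overline\omega$. So
$$\Psi(\sigma,\alpha,t):=\int_\omega W_m\exp\left(2\pi mR+i\rho t\,\Theta-\re\Lambda\right)dx'$$
is holomorphic, and it is $O(e^{C\rho})$ for bounded $t\in\C$.

For real $(\sigma,\alpha)$ near $(\sigma_0,\alpha_0)$ and $0<t<\sigma_0/2$, we have $|\Psi|=\sigma^{-1}e^{-2\pi m/\sigma}|G_m(a,\rho t/\sigma)|$. By Lemma \ref{small}, $\Psi(0,\alpha,t)$ is small for real $\alpha$ near $\alpha_0$ and $t\in[0,1]$.

Next, with $e_\alpha:=(\cos\alpha,\sin\alpha)$ and $e_\alpha^\perp:=(-\sin\alpha,\cos\alpha)$,
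$$\Psi(0,\alpha,t)=\int_\omega W_m\exp\left((2\pi m\,e_\alpha+i\rho t\,e_\alpha^\perp)\cdot x'\right)dx'.$$
This is an entire function of $(\alpha,t)$, and it is $O(e^{C\rho})$ on bounded sets. By Lemma \ref{small} it is small on any fixed compact subset of $\C^2$.

Given $s\in[\rho,2\rho]$ and $\alpha'\in[0,2\pi]$, take $\alpha=\alpha'+i\alpha''$ with $\sinh\alpha''=-2\pi m/s$, and $t=(s/\rho)\cosh\alpha''$. These values stay in a fixed compact set, and
$$2\pi m\,e_\alpha+i\rho t\,e_\alpha^\perp=is\,e^\perp_{\alpha'}.$$
Therefore $\widehat{W_m}(\xi)$ is small for $\rho\le|\xi|\le2\rho$. A last application of Lemma \ref{small}, to $\xi\mapsto\widehat{W_m}(\rho\xi)$, gives the result.
\end{proof}

\subsection{Completion of the proof}
Let $n$ be a large power of two such that $\eps\le\exp(-n^{100})$. Then $\eps^ce^{Cn^{96}}\le n^{-1/30}$. By Lemmas \ref{prelim} and \ref{invert}, for $1\le\rho\le n^{1/10}$,
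$$|\widehat{W_m}(\xi)|\le Ce^{C\rho}n^{-\upsilon/30},\qquad|m|\le\rho,\ |\xi|\le\rho.$$
Functions in $H_0^1(\check\Omega)$ extend by zero to $H^1(\T\times\R^2)$. Hence, by Plancherel's theorem and the bound $\norm W_{L^\infty}\le2M$,
$$\norm W^2_{H^{-1}(\check\Omega)}\le C\sum_{m\in\Z}\int_{\R^2}\frac{|\widehat{W_m}(\xi)|^2}{1+m^2+|\xi|^2}\,d\xi\le C\left(\rho^3e^{C\rho}n^{-\upsilon/15}+\rho^{-2}\right).$$
Choosing $\rho=c_1\ln n$, with $c_1>0$ small enough, we obtain
$$\norm W_{H^{-1}(\check\Omega)}\le C(\ln n)^{-1}.$$
If $\eps=0$, we let $n\to\infty$ and get $W=0$. If $0<\eps\le\eps_*$ with $\eps_*$ small enough, we take for $n$ the largest power of two such that $n^{100}\le|\ln\eps|$. This gives \eqref{main} and completes the proof of Theorem \ref{thm}.

\begin{remark}
By \eqref{decay}, we have $\eps\le\norm{\pd_\nu(u_{V_1}-u_{V_2})}_{L^2((L,L+R)\times\pd\omega)}+Ce^{-cR}$ for $R>0$. Thus, at a given noise level, it is enough to observe a bounded window whose length is proportional to the logarithm of the inverse noise level.
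\end{remark}

\subsection{Proof of Corollary \ref{cor}}
Put $V_j:=\gamma_j^{-1/2}\Delta\gamma_j^{1/2}$, which is bounded and periodic. For $w\in H_0^1(\Omega)$, Poincar\'e's inequality gives
$$\int_\Omega\left(|\nabla w|^2+V_j|w|^2\right)dx=\int_\Omega\gamma_j\,\big|\nabla(\gamma_j^{-1/2}w)\big|^2dx\ge c\norm w^2.$$
So $V_1,V_2\in\cV(M)$ for some $M$. We have $u_{V_j}=\gamma_j^{1/2}v_j$. Since $v_j$ vanishes on $\Gamma_L$, it follows that $\pd_\nu u_{V_j}=\gamma_0^{-1/2}\gamma_j\pd_\nu v_j$ there. Theorem \ref{thm} then gives $V_1=V_2$. Consequently $\gamma_1^{1/2}-\gamma_2^{1/2}$ belongs to the kernel of $H_{V_1}(0)$, which is trivial.

\end{document}
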